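\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\call}{{\mathcal L}}
\newcommand{\ffi}{{\mathbb F}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}
\title[Subfields and subspaces of separably closed fields]
{Subfields and subspaces of separably closed fields: a short proof of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzidakis and Cherlin showed that a separably closed field $K$ remains stable when one names a chain of subfields above $K^p$, together with suitable vector spaces between them, and they axiomatized the resulting theory. We give a short proof which works with a single $p$-basis. It uses no $\lambda$-functions, no forking, and none of the model theory of separably closed fields (\S\,2).

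We then discuss elimination of quantifiers (\S\,3). This holds for the chain of fields, but can fail once the vector spaces are added.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the field theory behind the stable groups of mixed type studied by Chatzidakis and Cherlin \cite{CC}. Those groups are coordinatized by an imperfect field $K$ together with subfields or additive subgroups lying above $K^p$. The stable coordinate systems all come from one theorem, \cite[Theorem~2.2]{CC}, and this is the theorem we prove. References to \cite{CC}, and our comments on it, concern the arXiv version of July 2024.

\subsection{Main results}

Fix a prime $p$ and an integer $m\ge 0$.

\begin{thm}[Chatzidakis--Cherlin]\label{Thm:Main}
Suppose that $K$ is a separably closed field of characteristic $p$, with subfields
\[K^p=K_0\le K_1\le\dots\le K_m\le K_{m+1}=K.\]
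For $1\le i\le m$ let $R_i$ be a $K_i$-vector space with $K_i\le R_i\le K_{i+1}$, and assume:
\begin{enumerate}
\item[$(*)$] if $1,r_1,\dots,r_n\in R_i$ are linearly independent over $K_i$, then $r_1,\dots,r_n$ are $p$-independent over $K_i$.
\end{enumerate}
Then $(K,K_1,\dots,K_m,R_1,\dots,R_m)$ is stable. Its complete theory is axiomatized by these hypotheses and the values, finite or $\infty$, of
\[\dim_{K_i}R_i\quad(1\le i\le m),\qquad [K_{i+1}:K_i]\quad(0\le i\le m).\]
\end{thm}

Condition $(*)$ is condition (2) of \cite[Theorem~2.2]{CC}, with linear independence taken modulo $K_i$. This is how it is used there, and it must be read so, as $1\in R_i$ is never $p$-independent. Their condition (1), that $K_i$ be the multiplicative stabilizer of $R_i$, will not be needed. Taking $R_i=K_i$ gives \cite[Theorem~2.1]{CC}, on chains of fields.

When the two theorems are restated for their proofs in \cite{CC}, a clause on elimination of quantifiers is added to each. In \S\,\ref{Sec:QE} we prove this clause for chains of fields. With the spaces $R_i$ present it is false in general: we give a counterexample, and a corrected statement.

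\subsection{The method, and earlier work}

The proof in \cite{CC} starts from a substructure in a language with $\lambda$-functions for every field of the chain, and fits $p$-bases to that substructure. A bijection of $p$-bases is extended to an isomorphism by means of stability and stationarity in separably closed fields. Chains of fields are treated first, and the general case then uses quantifier elimination and nonforking in that reduct.

We choose one $p$-basis first, and fit the subfields to it. The basis falls into finitely many parts, or \emph{colours}, from which all the predicates can be read off. So we may forget the predicates and work only with subfields $E$ which have part of the chosen basis as a $p$-basis. Two things make this economical. These subfields are closed under composita, which reduces the counting of types to the Hilbert basis theorem. And \emph{any} field embedding of such a subfield which sends basis elements to basis elements has an image of the same kind, so in the back-and-forth there is nothing further to control.

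The adapted bases below, and the idea of extending a bijection between them, are due to Chatzidakis and Cherlin. Our closed subfields are essentially the fields of \cite[Remark~2.5(2),(3)]{CC}. The case $m=0$, which we reprove along the way, is Ershov's completeness theorem \cite{E} together with the stability theorem of Macintyre, Shelah and Wood \cite{W}. From that case we borrow two standard devices: building embeddings by Mac Lane's theorem and compactness (see \cite{MP} for a recent account), and describing types by ideals in countably many variables \cite{D}.

\section{Coloured $p$-bases and stability}\label{Sec:Proof}

\subsection*{Algebraic preliminaries}

All fields have characteristic $p$. A \emph{$p$-monomial} in a set $X$ is a finite product of powers of distinct elements of $X$, with exponents less than $p$. Suppose $F^p\le E\le F$ and $X\subseteq F$. Then $E(X)$ is the $E$-span of the $p$-monomials in $X$. We say that $X$ is \emph{$p$-independent over $E$} if these monomials are linearly independent over $E$, and a \emph{$p$-basis of $F$ over $E$} if also $E(X)=F$. Every $p$-independent set extends to a $p$-basis. When $E$ is not mentioned it is $F^p$.

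We quote one classical result on separable extensions.

\begin{fact}[{Mac Lane \cite{ML}; see \cite[\S\,26]{Mat}}]\label{Fact:ML}
Let $E\le K$, with $E$ and $K^p$ linearly disjoint over $E^p$.
\begin{enumerate}
\item[(a)] Every finitely generated subextension of $K/E$ is a finite separable extension of a purely transcendental extension of $E$.
\item[(b)] Every subset of $K$ which is $p$-independent over $EK^p$ is algebraically independent over $E$.
\end{enumerate}
\end{fact}

\begin{defn}
Let $B$ be a $p$-basis of $K$, partitioned into finitely many \emph{colours}, possibly empty. A subfield $E$ of $K$ is \emph{closed} if
\[E=E^p(B\cap E).\]
Let $(K',B')$ be another such pair, with its colours indexed in the same way. An isomorphism $E\to E'$ of closed subfields is \emph{coloured} if it maps $B\cap E$ onto $B'\cap E'$, preserving colours.
\end{defn}

\begin{rem}\label{Rem:Closed}
\
\begin{enumerate}
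\item If $E=E^p(X)$ with $X\subseteq B$, then $E$ is closed and $B\cap E=X$.
\item If $E$ and $F$ are closed, then so is $EF$, and $B\cap EF=(B\cap E)\cup(B\cap F)$.
\item Any $Y\subseteq K$ lies in a closed subfield of cardinality at most $|Y|+\aleph_0$.
\item If $E$ is closed, then Fact~\ref{Fact:ML} applies to $K/E$, and $B\setminus E$ is algebraically independent over $E$.
\end{enumerate}
\end{rem}

\begin{proof}
(1) No element of $B\setminus X$ lies in $K^p(X)$.

(2) Apply (1) with $X=(B\cap E)\cup(B\cap F)$.

(3) Each element of $K$ lies in $K^p(b_1,\dots,b_n)$ for some $n$ and some $b_j\in B$. For fixed $n$ this is a first order condition in $(K,B)$. So every elementary substructure of $(K,B)$ is closed, and the L\"owenheim--Skolem theorem applies.

(4) The $p$-monomials in $B\cap E$ span $E$ over $E^p$ and are linearly independent over $K^p$, which gives linear disjointness. Furthermore $B\setminus E$ is $p$-independent over $K^p(B\cap E)=EK^p$.
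\end{proof}

\subsection*{Proofs}

Let $\call$ be the language of fields with predicates for the $K_i$ and $R_i$. Call an $\call$-structure satisfying the hypotheses of Theorem~\ref{Thm:Main} a \emph{system}, and call the dimensions listed there its \emph{invariants}. Being a system with given invariants is expressed by a set of first order sentences. We put $R_0=K_0$.

Given a system, for $0\le i\le m$ choose a basis $\{1\}\sqcup A_i$ of $R_i$ over $K_i$. By $(*)$, we can extend $A_i$ to a $p$-basis $A_i\sqcup C_i$ of $K_{i+1}$ over $K_i$. Going up the chain, we see that
\[B=A_0\sqcup C_0\sqcup\dots\sqcup A_m\sqcup C_m\]
is a $p$-basis of $K$. We take these $2m+2$ sets as its colours, and call $B$ an \emph{adapted basis}. It describes the predicates as follows.

\begin{quote}
$(**)$\quad $K_i$ is the $K^p$-span of the $p$-monomials in $\bigcup_{j<i}(A_j\cup C_j)$, and $R_i$ is the $K^p$-span of these monomials and their products with a single element of $A_i$.
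\end{quote}

The size of $C_i$ is not among the invariants, and need not be determined by them when $A_i$ is infinite. Saturation removes this ambiguity. (He and Hils record a similar effect for separable pairs of fields, in the correction which opens \cite{HH}.)

\begin{lem}\label{Lem:Sizes}
Let $\kappa$ be uncountable, and let $B$ be an adapted basis of a $\kappa$-saturated system. Then each colour is finite or has cardinality at least $\kappa$. The invariants determine which case occurs, and the cardinality in the finite case.
\end{lem}

\begin{proof}
By saturation, a definable set which is the directed union of fewer than $\kappa$ definable sets is equal to one of them.

We have $\dim_{K_i}R_i=|A_i|+1$, and $R_i$ is the directed union of the $K_i$-spans of the finite subsets of $\{1\}\cup A_i$. This settles the case of $A_i$. If $[K_{i+1}:K_i]$ is finite, then it equals $p^{|A_i|+|C_i|}$, which determines $|C_i|$. So it suffices to show that if $|C_i|<\kappa$, then $[K_{i+1}:K_i]$ is finite.

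For $n<\omega$ and finite $D\subseteq C_i$, put
\[X_{n,D}=\bigcup_{r_1,\dots,r_n\in R_i}K_i(D,r_1,\dots,r_n).\]
This set is definable, as each field in the union is the $K_i$-span of a bounded number of monomials. The $X_{n,D}$ have directed union $K_{i+1}$. Hence if $|C_i|<\kappa$, then $K_{i+1}=X_{n,D}$ for some $n$ and $D$.

Write the $r_j$ in the basis $\{1\}\cup A_i$, and recall that $p$-th powers lie in $K_i$. We find that every element of $X_{n,D}$ is a $K_i$-linear combination of $p$-monomials in $A_i\cup D$ of degree at most $n(p-1)$ in $A_i$. But all the $p$-monomials in $A_i\cup C_i$ lie in $K_{i+1}$, and they are linearly independent over $K_i$. So $C_i=D$ and $|A_i|\le n(p-1)$, and $[K_{i+1}:K_i]$ is finite.
\end{proof}

\begin{prop}\label{Prop:BF}
Let $\kappa$ be uncountable, and let $K$, $K'$ be $\kappa$-saturated systems with the same invariants, and with adapted bases $B$, $B'$. Then every coloured isomorphism $f:E\to E'$ between closed subfields of cardinality less than $\kappa$ is an elementary map.
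\end{prop}

\begin{proof}
We show that these maps form a back-and-forth family of partial $\call$-isomorphisms.

An element of $E$ has the form $x=\sum_\mu x_\mu^p\,\mu$, with $x_\mu\in E$ and $\mu$ running over $p$-monomials in $B\cap E$. This is its expansion in $K$ with respect to $B$, and $\sum_\mu f(x_\mu)^pf(\mu)$ is the expansion of $f(x)$ with respect to $B'$. So by $(**)$, $f$ preserves the predicates and their negations.

Now let $a\in K$, and take a closed subfield $F\supseteq E\cup\{a\}$ of cardinality less than $\kappa$. By symmetry, it suffices to extend $f$ to a coloured isomorphism defined on $F$.

By Lemma~\ref{Lem:Sizes}, the restriction of $f$ to $B\cap E$ extends to a colour-preserving injection $h:B\cap F\to B'$. By Remark~\ref{Rem:Closed}(4), applied on both sides, $f$ and $h$ together define a field embedding
\[g:F_0=E(B\cap F)\longrightarrow K'.\]
The field $F_0$ is closed, by Remark~\ref{Rem:Closed}(1). The field $K'$ is separably closed, and it has infinite transcendence degree over $g(F_0)$ because $|F_0|+\aleph_0<\kappa\le|K'|$. So by Fact~\ref{Fact:ML}(a), $g$ extends to each finitely generated subextension of $F/F_0$. Thus the quantifier-free type of $F$ over $F_0$ in the language of fields, transported by $g$, is finitely satisfiable in $K'$. By saturation, $g$ extends to a field embedding $g:F\to K'$.

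Any such extension will do. Indeed, $F=F^p(B\cap F)$ gives
\[g(F)=g(F)^p\bigl(h(B\cap F)\bigr),\]
so by Remark~\ref{Rem:Closed}(1) the field $g(F)$ is closed and $g$ is coloured.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Given two systems with the same invariants, pass to $\aleph_1$-saturated elementary extensions and choose adapted bases. The prime field is closed, and contains no basis elements. So the identity on $\ffi_p$ is elementary, by Proposition~\ref{Prop:BF}. This proves completeness.

For stability, let $\nu$ be an infinite cardinal with $\nu^{\aleph_0}=\nu$. Let $K$ be a $\nu^+$-saturated model, with an adapted basis $B$. By Remark~\ref{Rem:Closed}(3), it suffices to show that there are at most $\nu$ types $\tp(a/E)$ with $a\in K$, when $E$ is closed and $|E|\le\nu$.

For each $a\in K$ choose a countable closed subfield $F_a=\{a_n\mid n<\omega\}$ with $a_0=a$, and record the following data:
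\begin{itemize}
\item the ideal $I_a$ of polynomials in $E[X_0,X_1,\dots]$ vanishing at $(a_n)_{n<\omega}$;
\item for each $n$, whether $a_n$ lies in $B$, and if so its colour.
\end{itemize}
If $a$ and $a'$ have the same data, then $a_n\mapsto a'_n$ defines a field isomorphism $EF_a\to EF_{a'}$ over $E$. By Remark~\ref{Rem:Closed}(2), this is a coloured isomorphism of closed subfields. So it is elementary, and $\tp(a/E)=\tp(a'/E)$.

By the Hilbert basis theorem each $I_a\cap E[X_0,\dots,X_n]$ is finitely generated, so $I_a$ is countably generated. Hence the data take at most $\nu^{\aleph_0}\cdot2^{\aleph_0}=\nu$ values, and the theory is $\nu$-stable.
\end{proof}

\section{Elimination of quantifiers: a correction}\label{Sec:QE}

The \emph{$\lambda$-functions} of a field $F$ are defined as follows. If $b_1,\dots,b_n$ are $p$-independent in $F$, where $n\ge0$, and $x=\sum_\mu x_\mu^p\,\mu$ lies in $F^p(b_1,\dots,b_n)$, then they send $(b_1,\dots,b_n;x)$ to the coefficients $x_\mu$. On other arguments they vanish. A subfield $E$ is closed under these functions exactly when $E$ and $F^p$ are linearly disjoint over $E^p$, and they then restrict to the $\lambda$-functions of $E$ (see \cite{D}).

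Let $\call_\lambda$ be the extension of $\call$ by the $\lambda$-functions of $K_1,\dots,K_{m+1}$, taken to be $0$ outside the field concerned. This is the language used in \cite{CC}. It includes inversion, so substructures are subfields. For a substructure $E$, write
\[E_i=E\cap K_i,\qquad S_i=E\cap R_i.\]

\begin{thm}\label{Thm:QE}
Let $f:E\to E'$ be an isomorphism between $\call_\lambda$-substructures of two systems with the same invariants. Suppose that $E$ satisfies
\begin{enumerate}
\item[$(\dagger)$] $E_{i+1}$ and $K_i(R_i)$ are linearly disjoint over $E_i(S_i)$, for $0\le i\le m$,
\end{enumerate}
and that $E'$ does as well. Then $f$ is elementary.

Condition $(\dagger)$ holds whenever each $S_i$ spans $R_i$ over $K_i$. Hence the theory eliminates quantifiers in $\call_\lambda$ if $R_i=K_i$ for all $i$. If all the $R_i$ are finite dimensional, it does so after their bases are named by constants.
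\end{thm}

\begin{proof}
We first check that $E$ and $K_i$ are linearly disjoint over $E_i$. Closure under the $\lambda$-functions of $K$ gives this for $i=0$, with $E_0=E^p$. For $i\ge1$, closure under those of $K_i$ makes $E_i$ and $K_i^p$ linearly disjoint over $E_i^p$. Since $E_i^p\le E^p\le E_i$, the same holds for $E^p$ and $K_i^p$, and we take $p$-th roots.

It follows that $E$ and $K_i(S_i)$ are linearly disjoint over $E_i(S_i)$. This gives $(\dagger)$ when each $S_i$ spans $R_i$, so the second paragraph of the theorem follows from the first.

Linear independence of a tuple over $K_i(R_i)$ is a conjunction of first order conditions, so $(\dagger)$ persists in elementary extensions. We may therefore assume that both systems are $\kappa$-saturated, with $\kappa>|E|+\aleph_0$. Choose a basis $\{1\}\sqcup A_i^0$ of $S_i$ over $E_i$, and a $p$-basis $C_i^0$ of $E_{i+1}$ over $E_i(S_i)$. By linear disjointness of $E$ and $K_i$, we can extend $\{1\}\sqcup A_i^0$ to a basis $\{1\}\sqcup A_i$ of $R_i$. By $(\dagger)$, we can extend $C_i^0$ to a $p$-basis $C_i$ of $K_{i+1}$ over $K_i(R_i)$. This gives an adapted basis. As $E_0=E^p$ and $E_{i+1}=E_i(A_i^0,C_i^0)$, Remark~\ref{Rem:Closed}(1) shows that $E$ is closed and meets the colours in the sets $A_i^0$ and $C_i^0$.

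Do the same in the second system, starting from $f(A_i^0)$ and $f(C_i^0)$. Then $f$ is coloured, and Proposition~\ref{Prop:BF} applies.
\end{proof}

One cannot omit $(\dagger)$, even under all the hypotheses of \cite[Theorem~2.2]{CC}.

\begin{example}
Let $K$ be the separable closure of the rational function field $\ffi_p(a,b,c)$, so that $\{a,b,c\}$ is a $p$-basis of $K$. Take $m=1$ and
\[K_1=K^p,\qquad R_1=K^p+K^pa+K^pb+K^pc.\]
Any three elements of $R_1$ which are independent modulo $K^p$ generate $K$ over $K^p$, so $(*)$ holds. The multiplicative stabilizer of $R_1$ is $K_1$: if $u$, $ua$ and $ub$ lie in $R_1$, then comparing monomials gives $u\in K^p$.

Let $z$ be $ab$ or $abc$, and put $E=\ffi_p(z)$. Then $\{z\}$ is a $p$-basis of $E$ which is $p$-independent in $K$. So $E$ is closed under the $\lambda$-functions of $K$. Applying Frobenius, $E\cap K_1=E^p$ is closed under those of $K_1$. The elements $z,\dots,z^{p-1}$ are distinct $p$-monomials in $a,b,c$ of degree at least $2$, so also $E\cap R_1=E^p$. Thus $E$ is an $\call_\lambda$-substructure, whose structure depends only on the field $E$. In particular, $ab$ and $abc$ have the same quantifier-free type.

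But $ab$ is a product of two elements of $R_1$. The element $abc$ is not, since such a product involves only $p$-monomials of degree at most $2$. So the theory does not eliminate quantifiers in $\call_\lambda$.
\end{example}

\section{Concluding remarks}

The example shows why it pays to choose the basis before the subfields. An $\call_\lambda$-substructure may contain an element of $K_i(R_i)$ without containing any elements of $R_i$ from which to build it, and this cannot happen in a closed subfield. The applications to groups in \cite{CC} use only stability, and are unaffected.

Finally, Conant, Freitag, Terry and Ye \cite{CFTY} have recently shown that every infinite stable field of positive characteristic is separably closed. So for infinite $K$, that hypothesis in Theorem~\ref{Thm:Main} is also necessary for stability.

\end{document}
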